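\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{mathrsfs,amssymb,array,float}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
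\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Higher-dimensional extremal contractions]{Purity and classification of higher-dimensional extremal contractions with one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Z$ be a $K_X$-negative contraction of a log terminal $n$-fold with fibers of dimension at most one and $\QQ$-Gorenstein target. We prove that every component of the locus in $Z$ over which $f$ is not a finite quotient of a Gorenstein contraction has dimension at least $n-3$. As a consequence we classify, in every dimension $n\ge4$, the $\QQ$-conic bundles and the divisorial contractions with one-dimensional fibers whose total space has isolated singularities.
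\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to Z$ be a projective morphism of normal complex varieties with $f_*\OOO_X=\OOO_Z$, and let $n=\dim X$. We call $f$ an \emph{extremal contraction with one-dimensional fibers} if $X$ is Kawamata log terminal (klt), $-K_X$ is $f$-ample, and every fiber has dimension at most one. No condition is put on the relative Picard number. Such an $f$ is a \emph{$\QQ$-conic bundle} if $\dim Z=n-1$. We call it \emph{divisorial} if it is birational and $K_Z$ is $\QQ$-Cartier. This is narrower than the usage in \cite{MP24}, but the target of every divisorial or fiber type step of the $\QQ$-factorial minimal model program is $\QQ$-Gorenstein.

For smooth $X$ these contractions are conic bundles and blowups of smooth subvarieties of codimension two, by theorems of Mori \cite{Mo82} and Ando \cite{An} (see also \cite{AW}). Gorenstein singularities were treated by Cutkosky \cite{Cu} for threefolds, and by Della Noce \cite{DN} and Romano \cite{Ro} in higher dimension. Non-Gorenstein points change the picture completely. For terminal threefolds they are the subject of a long series of works, among them \cite{Mo88}, \cite{KM92}, \cite{MP08} and \cite{MP24}. The last of these gives a rough classification of the germs with reducible fiber, and its examples show that a fiber can have any number of components. That theory rests on the classification of threefold terminal singularities, which has no counterpart for $n\ge 4$.

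In this paper we show that, apart from taking finite quotients, the only source of non-Gorenstein behavior lies in codimension at most three. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. We say that $f$ is of \emph{Gorenstein type} at $o\in Z$ if, over an \'etale neighborhood of $o$, there is a quasi-\'etale morphism $Z'\to Z$ such that the normalized pull-back $X'$ of $X$ is Gorenstein and is quasi-\'etale over $X$. The points where this fails form a closed subset $\Sigma(f)\subset Z$. It satisfies a purity theorem.

\begin{theorem}
\label{thm:purity}
Let $f:X\to Z$ be an extremal contraction with one-dimensional fibers such that $K_Z$ is $\QQ$-Cartier. Then every irreducible component of $\Sigma(f)$ has dimension at least $n-3$.
\end{theorem}

The bound is attained (Example~\ref{ex:sharp}), and the assumption on $K_Z$ cannot be dropped even for $\QQ$-conic bundles (Example~\ref{ex:KZ}).

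\begin{corollary}
\label{cor:structure}
Let $f$ be as in Theorem~\textup{\ref{thm:purity}}.
\begin{enumerate}
\item
Assume that $X$ is Gorenstein outside a subset of codimension four, and let $o\in Z$ be a point with one-dimensional fiber. Then, \'etale locally at $o$, the morphism $f$ is the quotient of a contraction $X'\to Z'$ of Gorenstein varieties by a finite group acting freely in codimension one. Here $X'$ is either a flat conic bundle in $\PP^2\times Z'$ or the blowup of a complete intersection of codimension two in $Z'$. If $X$ is smooth at some point of $f^{-1}(o)$, then $Z'$ is smooth over $o$.
\item
Assume that $X$ is terminal. Then $\Sigma(f)$ is empty or of pure dimension $n-3$, and a general transversal section of $f$ along each component is a non-Gorenstein threefold extremal curve germ in the sense of \cite{MP24}.
\end{enumerate}
\end{corollary}

Terminal threefolds have isolated singularities. For isolated singularities in higher dimension, terminal or not, we obtain a complete list.

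\begin{theorem}
\label{thm:isolated}
Let $f:X\to Z$ be a $\QQ$-conic bundle or a divisorial contraction with one-dimensional fibers. Assume that $n\ge4$ and that $X$ has isolated singularities. Let $C=f^{-1}(o)_{\red}$ be a curve with $N$ components. Then the analytic germ $(X,C)$ is a quotient $X'/G$ as in Table~\textup{\ref{tab}}, where $X'$ has isolated singularities and the finite group $G$ acts on $X'$ freely outside a finite set.

In the table, $u=(u_1,u_2,\dots)$ are coordinates on the base $Z'$ of $X'$, which is $(\CC^{n-1},0)$ in $1^{\mathrm o}$--$4^{\mathrm o}$ and $(\CC^n,0)$ in $5^{\mathrm o}$. The functions $\phi$, $\alpha$, $\beta$, $\gamma$ vanish at $0$. The action is linear in all the coordinates, diagonal except possibly in $3^{\mathrm o}$, and free on $Z'\setminus\{0\}$. Conversely, every such quotient is a contraction of the kind considered.
\end{theorem}

\begin{table}[H]
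\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|p{0.33\textwidth}|p{0.2\textwidth}|c|p{0.25\textwidth}}
\hline
& $X'$ & $G$ & $N$ & possible non-Gorenstein points of $X$\\
\hline
\multicolumn{5}{c}{$\QQ$-conic bundles}\\
\hline
$1^{\mathrm o}$ & $\PP^1\times Z'$ & $\mumu_r$ & $1$ & two cyclic quotients\\
\hline
$2^{\mathrm o}$ & $xy=\phi(u)z^2$ in $\PP^2\times Z'$ & $\mumu_r$ & $2$ & $\{xy=\phi\}/\mumu_r$ and two cyclic quotients\\
\hline
$3^{\mathrm o}$ & $xy=\phi(u)z^2$ in $\PP^2\times Z'$ & contains $\mumu_r$ with index $2$, swaps the two lines & $1$ & $\{xy=\phi\}/G$ and one cyclic quotient\\
\hline
$4^{\mathrm o}$ & $x^2=\alpha(u)y^2+\beta(u)yz+\gamma(u)z^2$ in $\PP^2\times Z'$ & $\mumu_r$ & $1$ & two cyclic quotients of hypersurface points\\
\hline
\multicolumn{5}{c}{divisorial contractions}\\
\hline
$5^{\mathrm o}$ & blowup of $Z'$ along the ideal $(u_1,\,\phi(u_2,\dots,u_n))$ & $\mumu_r$ & $1$ & $\{su_1=\phi\}/\mumu_r$ and one cyclic quotient\\
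\hline
\end{tabular}
\smallskip
\caption{Isolated singularities, $n\ge4$}
\label{tab}
\end{table}

Two central statements of the threefold theory are Iskovskikh's conjecture that the base of a $\QQ$-conic bundle is Du Val, proved in \cite{MP08}, and Reid's general elephant conjecture. Taken literally, both fail for terminal fourfolds (Examples~\ref{ex:elephant} and~\ref{ex:base}). For isolated singularities the table provides substitutes.

\begin{corollary}
\label{cor:isolated}
Under the assumptions of Theorem~\textup{\ref{thm:isolated}} the following hold.
\begin{enumerate}
\item
The curve $C$ has at most two components and contains at most three non-Gorenstein points of $X$.
\item
$(Z,o)$ is smooth or an isolated quotient singularity. It is cyclic if $n$ is even or $f$ is birational.
\item
Near $C$ there is a divisor $D\in|-2K_X|$ such that $(X,\frac12D)$ is log canonical.
\end{enumerate}
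\end{corollary}

We mention the closest results on non-Gorenstein contractions in higher dimension. Han, Jiang and Luo \cite{HJL} proved that the base of a conic bundle with canonical singularities is $\frac12$-log canonical. The preprint \cite{Flat} studies the non-flat locus of a klt $\QQ$-conic bundle and shows that Cutkosky's flatness statement does not extend to $\QQ$-factorial varieties of higher dimension. Gurjar's conjecture, that a normal finite image of a smooth germ is a quotient singularity, has just been proved in \cite{G1} and \cite{G2}. It gives another reason why the base of a $\QQ$-conic bundle with isolated singularities has quotient singularities. It does not apply to birational $f$, or when $X$ is singular along the whole fiber, and we do not use it.

Our results say nothing about flipping contractions, and they do not refine the threefold classification itself.

The proof uses no classification of singularities. The sheaves $f_*\OOO_X(-jK_X)$ have large depth, and two sections of a multiple of $-K_X$ have no common zeros. From these facts we get a vector bundle on a large open set together with a homogeneous system of parameters. Such data have an affine moduli space and finite automorphism groups, so Luna's slice theorem \cite{Lu} produces the required finite group. In the divisorial case this is done on the center of the contraction, and the cover is then lifted from the normal cone to $Z$. The lifting adapts the depth three argument in Schlessinger's proof of the rigidity of quotient singularities \cite{Sch}.

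Sect.~\ref{sect:pre} collects the tools. We treat $\QQ$-conic bundles in Sect.~\ref{sect:cb} and divisorial contractions in Sect.~\ref{sect:div}. The statements above are deduced in Sect.~\ref{sect:proof}, and Sect.~\ref{sect:ex} is devoted to examples.

\section{Preliminaries}
\label{sect:pre}

\subsection{Notation}
\label{not}
Until the end of Sect.~\ref{sect:div}, $f:X\to Z$ is an extremal contraction with one-dimensional fibers and $K_Z$ is $\QQ$-Cartier. An open set is \emph{big} if its complement has codimension at least two. For $j\ge0$ put
\[
\RRR_j:=f_*\OOO_X(-jK_X).
\]
A klt variety is Cohen--Macaulay, so it is Gorenstein if and only if its canonical divisor is Cartier.

If $f$ is birational, we write $K_X=f^*K_Z+E$ with $E$ exceptional and put $W:=f(E)$. Since $-E$ is $f$-ample, the negativity lemma \cite[3.39]{KM98} shows that $E$ is effective and that its support is the exceptional locus $f^{-1}(W)$. Hence $Z$ is klt, and each component of $E$ maps onto a subvariety of dimension $n-2$.

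\begin{lemma}
\label{lemma:depth}
For $j\ge0$ we have $R^1f_*\OOO_X(-jK_X)=0$, and $\RRR_j$ has depth at least $n-1$ at every closed point of $Z$.
\end{lemma}

\begin{proof}
The first assertion is the Kawamata--Viehweg vanishing theorem \cite[1-2-5]{KMM}. The sheaf $\OOO_X(-jK_X)$ is Cohen--Macaulay by \cite[5.25]{KM98}, so Grothendieck duality gives
\begin{equation}
\label{eq:duality}
R\mathscr{H}om(\RRR_j,\,\omega_Z^\bullet)\simeq Rf_*\OOO_X\bigl((j+1)K_X\bigr)[n].
\end{equation}
The right hand side has cohomology only in degrees $-n$ and $-n+1$. The second assertion follows by local duality.
\end{proof}

\begin{lemma}
\label{lemma:pencil}
Let $m\ge1$ be such that $mK_X$ is Cartier. Locally on $Z$ there are two sections $F_1$, $F_2$ of $\OOO_X(-mK_X)$ without common zeros. For $j\ge m$ any such sections give an exact sequence
\begin{equation}
\label{eq:koszul}
0\longrightarrow\RRR_{j-m}\longrightarrow\RRR_j^{\oplus2}\xrightarrow{(F_1,F_2)}\RRR_{j+m}\longrightarrow0.
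\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a reduced one-dimensional fiber. Since $R^if_*\OOO_X=0$ for $i>0$, the exponential sequence shows that a line bundle on the analytic germ $(X,C)$ is determined by its degrees on the components of $C$ (cf.\ \cite[1.3]{Mo88}). So $-mK_X$ is linearly equivalent to a sum of Cartier divisors meeting $C$ transversally at general points. These points can be moved, hence $\OOO_X(-mK_X)$ is $f$-generated. Choose $F_1$ with finitely many zeros on $C$, and $F_2$ not vanishing at them. The sequence is the direct image of the Koszul complex, and it is exact by Lemma~\ref{lemma:depth}.
\end{proof}

The Gorenstein case goes back to \cite{An} and \cite{Cu}. We include a proof of the version that we need.

\begin{proposition}
\label{prop:gor}
Assume that $K_X$ and $K_Z$ are Cartier. Then the following hold locally on $Z$.
\begin{enumerate}
\item
If $f$ is a $\QQ$-conic bundle, then $\bigoplus\RRR_j=\OOO_Z[x,y,z]/(q)$, where $x$, $y$, $z$ have degree one and $q$ is a quadratic form which is monic in $x$. Thus $X$ is a flat conic bundle in $\PP^2\times Z$.
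\item
If $f$ is birational, then $I:=f_*\OOO_X(-E)$ is generated by any two functions $g$, $h$ that generate $\OOO_X(-E)$. They form a regular sequence along $W$, we have $f_*\OOO_X(-jE)=I^j$ for $j\ge0$, and $X$ is the blowup of $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $K_Z=0$. Apply Lemma~\ref{lemma:pencil} with $m=1$. By \eqref{eq:koszul} the algebra $\bigoplus\RRR_j$ is generated by $\RRR_0$ and $\RRR_1$ as a module over $\OOO_Z[F_1,F_2]$. The Koszul complex also gives an exact sequence
\[
0\longrightarrow f_*\omega_X\longrightarrow\OOO_Z^{\oplus2}\longrightarrow\RRR_1\longrightarrow R^1f_*\omega_X\longrightarrow0.
\]
The variety $Z$ is Cohen--Macaulay, by Lemma~\ref{lemma:depth} in case (i) and by \ref{not} in case (ii). So \eqref{eq:duality} with $j=0$ reads $Rf_*\omega_X[n]\simeq\OOO_Z[\dim Z]$.

In case (i) it follows that $\RRR_1$ is free with a basis $x$, $y=F_1$, $z=F_2$, and that $x$ satisfies a monic quadratic relation $q$. The surjection $\OOO_Z[x,y,z]/(q)\to\bigoplus\RRR_j$ is injective, since in degree $j$ the source is free of rank $2j+1$ and the target has the same rank.

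In case (ii) we have $K_X=E$ and $R^1f_*\omega_X=0$. Hence $I=\RRR_1=(F_1,F_2)$ and $\RRR_j=I^j$. The sequence $F_1,F_2$ is regular because its zero locus $W$ has codimension two.
\end{proof}

\begin{definition}
Let $V\to Z$ be \'etale with $V$ connected, and let $Z'\to V$ be quasi-\'etale. Let $X'$ be the normalization of the component of $X\times_ZZ'$ that dominates $Z'$. We say that $Z'\to V$ is a \emph{cover} of $f$ if $X'\to X\times_ZV$ is quasi-\'etale too. In this case $f':X'\to Z'$ again satisfies the assumptions of \ref{not}. A \emph{chart} is a Galois cover such that $K_{X'}$ and $K_{Z'}$ are Cartier.
\end{definition}

Thus $f$ is of Gorenstein type at $o$ if and only if $o$ lies in the image of a cover with Gorenstein $X'$.

\begin{lemma}
\label{lemma:covers}
\begin{enumerate}
\item
If $f$ is a $\QQ$-conic bundle, or if $X$ is Gorenstein, then every quasi-\'etale $Z'\to V$ is a cover of $f$.
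\item
Every point of $Z\setminus\Sigma(f)$ lies in the image of a chart. Two charts over $V_1$ and $V_2$ are dominated by a third over each component of $V_1\times_ZV_2$.
\item
For every cover, $\Sigma(f')$ is the preimage of $\Sigma(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By purity of the branch locus, $Z'\to V$ is \'etale over the smooth locus. So for (i) it suffices to see that no prime divisor of $X$ maps into $\Sing Z$. For a $\QQ$-conic bundle this is clear by dimension. If $f$ is birational and $X$ is Gorenstein, then $X$ is canonical, so every divisor over $Z$ with center in $W$ has positive discrepancy. The local rings of $Z$ at the generic points of $W$ are therefore terminal of dimension two, hence regular \cite[2.29]{Ko}.

By (i), once $X'$ is Gorenstein, every further quasi-\'etale $Z''\to Z'$ is a cover, and $X''$ is Gorenstein. Taking composita, index one covers and Galois closures, we get (ii) and the inclusion of $\Sigma(f')$ in the preimage of $\Sigma(f)$. The henselian local rings of $Z'$ are finite over those of $Z$, so a cover of $f'$ becomes a cover of $f$ after \'etale localization. This gives the opposite inclusion.
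\end{proof}

\subsection{Systems of parameters}
\label{sop}
Fix positive integers $d_1,\dots,d_r$. Let $P$ be the variety of $r$-tuples of forms of degrees $d_1,\dots,d_r$ in $r$ variables that have no common zero in $\PP^{r-1}$. It is the complement of the resultant hypersurface in a vector space, so it is affine. Put
\[
Q:=\Spec\CC[P]^{\GL_r}.
\]
Let $T$ be a scheme of finite type, possibly non-reduced, and let $\VVV$ be a vector bundle of rank $r$ on $T$. A \emph{system of parameters} on $\VVV$ is a tuple of sections $F_i$ of $\Sym^{d_i}\VVV$, $1\le i\le r$, without common zeros on $\PP(\VVV)$. Writing the $F_i$ in a frame gives an equivariant morphism from the frame bundle of $\VVV$ to $P$. It descends to the \emph{classifying map} $T\to Q$.

\begin{lemma}
\label{lemma:luna}
Every closed point of $Q$ has an \'etale neighborhood $Q'\to Q$ and a finite subgroup $\Gamma\subset\GL_r$ with the following property. A system of parameters on $\VVV$, together with a lifting $T\to Q'$ of its classifying map, determines a reduction of the frame bundle of $\VVV$ to a $\Gamma$-torsor over $T$. This reduction is compatible with isomorphisms and base change.
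\end{lemma}

\begin{proof}
A point of $P$ defines a finite morphism $\Aff^r\to\Aff^r$. Its stabilizer is a group of automorphisms of the source over the target, so it is finite. Hence all orbits in $P$ have the same dimension and are closed. Let $\Gamma$ be the stabilizer of a point of $P$ over the given point of $Q$. By Luna's slice theorem \cite{Lu} there is a $\Gamma$-invariant affine subvariety $S\subset P$ through this point such that $Q':=S/\Gamma$ is \'etale over $Q$ and
\[
P\times_QQ'\simeq(\GL_r\times S)/\Gamma.
\]
A lifting $T\to Q'$ therefore gives an equivariant morphism from the frame bundle to $\GL_r/\Gamma$. Its fiber over the unit coset is the required torsor.
\end{proof}

\section{Case of $\QQ$-conic bundles}
\label{sect:cb}

\begin{theorem}
\label{thm:cb}
Let $f$ be a $\QQ$-conic bundle as in \textup{\ref{not}} with $\dim\Sigma(f)\le n-4$. Then $\Sigma(f)=\varnothing$.
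\end{theorem}

\begin{setup}
Fix a closed point $o\in Z$ and write $\Sigma=\Sigma(f)$. This set has codimension at least three in $Z$. By Lemma~\ref{lemma:covers}, in proving $o\notin\Sigma$ we may replace $(Z,o)$ with any quasi-\'etale cover of an \'etale neighborhood. So we assume that $Z$ is affine, that $K_Z=0$, and that there are $F_1,F_2\in H^0(\RRR_m)$ as in Lemma~\ref{lemma:pencil}. By Lemma~\ref{lemma:depth} all the $\RRR_j$ are maximal Cohen--Macaulay sheaves. In particular they are reflexive.

Over the big open set $Z^0:=Z_{\reg}\setminus\Sigma$ all covers are \'etale, so $X$ is Gorenstein there. By Proposition~\ref{prop:gor} there are a line bundle $\NNN$ and exact sequences of vector bundles on $Z^0$
\begin{equation}
\label{eq:sym}
0\longrightarrow\NNN\otimes\Sym^{j-2}\RRR_1\longrightarrow\Sym^j\RRR_1\longrightarrow\RRR_j\longrightarrow0.
\end{equation}
\end{setup}

\begin{lemma}
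The line bundle $\NNN^{\otimes m^2}$ is trivial.
\end{lemma}

\begin{proof}
Over $Z^0$ the variety $X$ is the zero divisor of a section of $\OOO(2)\otimes\NNN^{-1}$ on $\PP(\RRR_1)$, and $\OOO(1)|_X=\omega_X^{-1}$. Adjunction gives $\det\RRR_1\simeq\NNN$. By \eqref{eq:sym} the determinant of $\RRR_j$ is then the power of $\NNN$ with exponent
\[
\binom{j+2}3-\binom j3-\binom j2=\binom{j+1}2.
\]
By \eqref{eq:koszul} with $j=m$ we have $\det\RRR_{2m}\simeq(\det\RRR_m)^{\otimes2}$. The assertion follows from $\binom{2m+1}2-2\binom{m+1}2=m^2$.
\end{proof}

After passing to a cyclic quasi-\'etale cover we may thus assume that $\NNN$ is generated by a section $q\in H^0(Z^0,\Sym^2\RRR_1)$. Let $\MMM_j$ be the reflexive hull of $\Sym^j\RRR_1$ on $Z$, with $\MMM_j=0$ for $j<0$. The next lemma is where codimension three is needed.

\begin{lemma}
\label{lemma:lift}
For all $j\ge0$ the sheaf $\MMM_j$ is maximal Cohen--Macaulay and the sequence
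\[
0\longrightarrow\MMM_{j-2}\overset{q}{\longrightarrow}\MMM_j\longrightarrow\RRR_j\longrightarrow0
\]
is exact on $Z$.
\end{lemma}

\begin{proof}
The sequence is the direct image of \eqref{eq:sym} from $Z^0$, so it is left exact. Let $\pi:Z'\to V$ be a chart with group $G$, and let $\RRR'_j$ be the corresponding sheaves on $Z'$. Then on $V$
\[
\MMM_j=(\pi_*\Sym^j\RRR'_1)^G,\qquad \RRR_j=(\pi_*\RRR'_j)^G,
\]
because in each equality both sides are reflexive and agree over $Z^0$. By Proposition~\ref{prop:gor} the sequence is therefore exact on $Z\setminus\Sigma$.

By induction, $\MMM_{j-2}$ is zero or maximal Cohen--Macaulay. Since $Z$ is affine and $\Sigma$ has codimension at least three,
\[
H^1(Z\setminus\Sigma,\,\MMM_{j-2})=H^2_\Sigma(Z,\,\MMM_{j-2})=0.
\]
So every section of $\RRR_j$ lifts to $\MMM_j$ over $Z\setminus\Sigma$, and hence over $Z$. The sequence is exact, and it follows that $\MMM_j$ is maximal Cohen--Macaulay.
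\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cb}}]
Lift $F_1$, $F_2$ to sections $\tilde F_1$, $\tilde F_2$ of $\MMM_m$. Then $(q,\tilde F_1,\tilde F_2)$ is a system of parameters on the rank three bundle $\RRR_1|_{Z^0}$. Its classifying map $Z^0\to Q$ extends to $Z$, since $Q$ is affine and $Z^0$ is big. Apply Lemma~\ref{lemma:luna} to the image of $o$, and replace $Z$ with a neighborhood of a point over $o$ in $Z\times_QQ'$. Now $\RRR_1|_{Z^0}$ becomes trivial on a finite \'etale cover of $Z^0$. Replace $Z$ with its normalization in a component of this cover.

The new sheaf $\RRR_1$ is reflexive and is free on a big open set. So it is free, with a basis $x_1,x_2,x_3$, and $\MMM_m=\Sym^m\RRR_1$. Thus $F_1$ and $F_2$ are forms of degree $m$ in the $x_i$ with coefficients in $\OOO_Z$. They have no common zeros on $X$. Hence at every point of $X$ some monomial of degree $m$ in the $x_i$ generates $\OOO_X(-mK_X)$, and so one of the divisors $\{x_i=0\}\in|-K_X|$ misses this point. Therefore $K_X$ is Cartier and $o\notin\Sigma$.
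\end{proof}

\section{Case of divisorial contractions}
\label{sect:div}

\begin{theorem}
\label{thm:div}
Let $f$ be a birational contraction as in \textup{\ref{not}} with $\dim\Sigma(f)\le n-4$. Then $\Sigma(f)=\varnothing$.
\end{theorem}

\begin{setup}
\label{setup:div}
Write $\Sigma=\Sigma(f)$ and $U=Z\setminus\Sigma$, and suppose that $o\in\Sigma$ is a closed point. Outside $W$ the local index one covers are charts, so $\Sigma\subset W$. The general points of the components of $W$ lie in $U$. Looking at a chart there we see that $E$ has integer coefficients. So $f^*K_Z=K_X-E$ is an integral divisor, and the index one cover of $(Z,o)$ is a cover of $f$.

By Lemma~\ref{lemma:covers} we may therefore assume that $Z=\Spec A$, $K_Z=0$ and $K_X=E$. Put
\[
I_j:=H^0\bigl(X,\OOO_X(-jE)\bigr)\subset A,\qquad j\in\ZZ,
\]
so that $I_j=A$ for $j\le0$, and give $W$ the scheme structure $\Spec A/I_1$. We may also assume that $F_1,F_2\in I_m$ generate the line bundle $\OOO_X(-mE)$. Then $W=\{F_1=F_2=0\}$ as a set.

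By Lemma~\ref{lemma:depth}, each non-zero module $I_j/I_{j+1}$ has depth at least $n-2$ at closed points, so it is Cohen--Macaulay of dimension $n-2$. Since $\dim\Sigma\le n-4$, we get
\begin{equation}
\label{eq:hartogs}
H^0(U,\,I_j/I_{j+1})=I_j/I_{j+1}.
\end{equation}

Consider the deformation to the normal cone and its truncations:
\[
Y:=\Spec\bigoplus_{j\in\ZZ}I_jt^{-j},\qquad Y_k:=\{t^{k+1}=0\}\subset Y.
\]
We grade by $j$, so $t$ has degree $-1$. The part of degree $j$ in the coordinate ring of $Y_k$ is $I_j/I_{j+k+1}$. In particular $Y_0=\Spec\bigoplus_{j\ge0}I_j/I_{j+1}$. We identify schemes that are affine over $Z$ with their sheaves of algebras.
\end{setup}

\subsection{}
\label{charts}
Let $Z'\to V$ be a chart with group $G$. We mark the corresponding objects on it with a prime. By Proposition~\ref{prop:gor}, $I'_j=I'^j$, where $I'$ is locally generated by a regular sequence of length two. So $Y'_0$ is the normal bundle of $W'$ in $Z'$. Since $X'\to X\times_ZV$ is quasi-\'etale, we have $I_j\OOO_V=(I'^j)^G$. Therefore
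\[
W\times_ZV=W'/G,\qquad Y_k\times_ZV=Y'_k/G.
\]
If a chart $Z''$ dominates $Z'$, then $I''=I'\OOO_{Z''}$, again by Proposition~\ref{prop:gor}. Hence the conormal bundle of $W''$ is the pull-back of that of $W'$.

The classes of $F_1$, $F_2$ in $I'^m/I'^{m+1}$ form a $G$-invariant system of parameters on the rank two bundle $I'/I'^2$. By Lemma~\ref{lemma:covers}(ii), the classifying maps of these systems descend to a morphism $W\cap U\to Q$. By \eqref{eq:hartogs} with $j=0$ it extends to $W\to Q$.

Let $Q'$ and $\Gamma\subset\GL_2$ be given by Lemma~\ref{lemma:luna} for the image of $o$. The \'etale $W$-scheme $W\times_QQ'$ is locally the restriction of an \'etale $Z$-scheme \cite[18.1.1]{EGA}. After replacing $Z$ with an \'etale neighborhood of $o$, we may thus fix a lifting $W\to Q'$ and assume that $W$ is connected.

\begin{lemma}
\label{lemma:B}
For $k\ge0$ there are graded quasi-coherent $\OOO_{Y_k}$-algebras $\BBB_k$ over $U$, with an action of $\Gamma$, which have the following properties.
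\begin{enumerate}
\item
$\BBB_k^\Gamma=\OOO_{Y_k}$ over $U$.
\item
For $k\ge1$ there are exact sequences $0\to\BBB_0\overset{t^k}{\longrightarrow}\BBB_k\to\BBB_{k-1}\to0$.
\item
$\BBB_0=\LLL[a,b]$, where $\LLL$ is a finite $\OOO_{W\cap U}$-algebra which is Cohen--Macaulay of pure dimension $n-2$. The variables $a$, $b$ have degree one, and $\Gamma$ acts faithfully on $\CC a\oplus\CC b$.
\item
The images of $F_1$, $F_2$ in $\LLL[a,b]$ are forms of degree $m$ whose resultant is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
On a chart as in \ref{charts}, Lemma~\ref{lemma:luna} gives a $\Gamma$-torsor $T'_0\to W'$ of frames of $I'/I'^2$. The group $G$ acts on $T'_0$, commutes with $\Gamma$, and fixes the tautological frame $a$, $b$. Being \'etale, the torsor extends uniquely to a $\Gamma$-torsor $T'_k$ over $\Spec\OOO_{Z'}/I'^{k+1}$, and the action of $G$ extends with it. Over $V$ we set
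\begin{equation}
\label{eq:Bk}
\BBB_k:=\Bigl(\OOO_{T'_k}\otimes_{\OOO_{Z'}/I'^{k+1}}\OOO_{Y'_k}\Bigr)^G,\qquad \LLL:=\bigl(\OOO_{T'_0}\bigr)^G.
\end{equation}

Suppose that a chart $Z''\to V$ dominates $Z'$, with $Z'=Z''/H$. Then $T''_k$ is the pull-back of $T'_k$ and $Y'_k=Y''_k/H$. Taking $H$-invariants first, we see that the two charts give the same algebra \eqref{eq:Bk}. The identification does not depend on the morphism $Z''\to Z'$, since two such morphisms differ by an element of $G$. By Lemma~\ref{lemma:covers}(ii) and \'etale descent, the algebras glue over $U$.

Taking $\Gamma$-invariants first gives (i). The function $t$ is not a zero divisor on $Y'$, the torsor $T'_k$ is flat, and taking $G$-invariants is exact; this gives (ii). The frame identifies $T'_0\times_{W'}Y'_0$ with $T'_0\times\Aff^2$, where $G$ acts trivially on the second factor. Since $T'_0$ is Cohen--Macaulay of pure dimension $n-2$, so is $T'_0/G$. This proves (iii). Finally, (iv) holds because $F_1$, $F_2$ form a system of parameters.
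\end{proof}

Put $\Lambda:=H^0(U,\LLL)$. The set $\Sigma$ has codimension at least two in every component of $W$, and $\LLL$ has no embedded points. So $\Lambda$ is a finite $A/I_1$-module \cite[5.11.4]{EGA}. By construction $H^i_\Sigma(\Lambda)=0$ for $i\le1$. By \eqref{eq:hartogs},
\begin{equation}
\label{eq:inv}
\Lambda[a,b]^\Gamma=\bigoplus_{j\ge0}I_j/I_{j+1}.
\end{equation}
Thus the whole normal cone $Y_0$ is the quotient of $\tilde Y_0:=\Spec\Lambda\times\Aff^2$ by $\Gamma$.

We have to lift this presentation to higher order. The obvious obstruction group $H^1(U,\BBB_0)$ need not vanish. However, $\Gamma$ acts freely on a dense open subset of $\Aff^2$, and this gains one unit of depth.

\begin{lemma}
\label{lemma:surj}
The maps $H^0(U,\BBB_k)\to H^0(U,\BBB_{k-1})$ are surjective.
\end{lemma}

\begin{proof}
Choose a non-zero $\Gamma$-invariant form $\ell\in\CC[a,b]$ of positive degree such that $\Gamma$ acts freely on $\{\ell\ne0\}\subset\Aff^2$. Let $\Omega_1\subset\tilde Y_0$ be the preimage of $U$, let $\Omega_2:=\{\ell\ne0\}\subset\tilde Y_0$, and let $\Omega:=\Omega_1\cup\Omega_2$.

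The scheme $\Spec\BBB_k$ is a thickening of $\Omega_1$. The morphism $\Omega_2\to Y_0$ is \'etale, so $\Omega_2$ has a unique thickening that is \'etale over $Y_k$. Along $\Omega_1\cap\Omega_2$ the group $\Gamma$ acts freely on $\Spec\BBB_k$. By Lemma~\ref{lemma:B}(i), this scheme is \'etale over $Y_k$ there. So the two thickenings glue canonically. We obtain sheaves of rings $\OOO_k$ on $\Omega$, with $\OOO_0=\OOO_\Omega$, and exact sequences
\[
0\longrightarrow\OOO_0\overset{t^k}{\longrightarrow}\OOO_k\longrightarrow\OOO_{k-1}\longrightarrow0.
\]

The ideal of $\Sigma$ contains a $\Lambda$-regular sequence $c_1,c_2$. The sequence $c_1,c_2,\ell$ is regular on $\Lambda[a,b]$ and vanishes on $\tilde Y_0\setminus\Omega$. Hence
\[
H^0(\Omega,\OOO_0)=\Lambda[a,b]=H^0(U,\BBB_0),\qquad H^1(\Omega,\OOO_0)=0.
\]
So the sequence
\[
0\longrightarrow H^0(\Omega,\OOO_0)\longrightarrow H^0(\Omega,\OOO_k)\longrightarrow H^0(\Omega,\OOO_{k-1})\longrightarrow0
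\]
is exact. Restriction to $\Omega_1$ maps it to the left exact sequence of sections of $\BBB_0$, $\BBB_k$, $\BBB_{k-1}$ over $U$. The restriction is bijective on the left term and, by induction, on the right term. Therefore it is bijective on the middle term, and the second sequence is exact too.
\end{proof}

\subsection{}
\label{formal}
Let $\tilde A_k$ be the part of degree zero in $H^0(U,\BBB_k)$. Put
\[
\tilde A:=\varprojlim\tilde A_k,\qquad J_0:=\tilde A,\qquad J_k:=\ker\bigl(\tilde A\to\tilde A_{k-1}\bigr).
\]
The filtration $J_\bullet$ is multiplicative, since on charts it comes from the $I'$-adic filtration. By Lemmas~\ref{lemma:B} and~\ref{lemma:surj} its associated graded ring is $\Lambda[a,b]$.

Let $\hat A:=\varprojlim A/I_k$. By \eqref{eq:koszul} this is the $I_1$-adic completion of $A$. It is excellent \cite{Va}, and $A\to\hat A$ is a regular homomorphism \cite[7.8.3]{EGA}. As $W$ is connected, $\hat A$ is a normal domain. Its maximal ideals correspond to the closed points of $W$.

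A separated filtered module over a complete filtered ring is generated by lifts of any finite homogeneous set of generators of its associated graded module. By \eqref{eq:inv} it follows that $\tilde A$ is a finite $\hat A$-algebra. Likewise, if $g,h\in J_1$ lift $a,b$, then $J_k=(g,h)^k$. By Lemma~\ref{lemma:B}(iv) the initial forms of $F_1$, $F_2$ generate an ideal containing all forms of degree $2m$, so $J_{2m}=(F_1,F_2)J_m$. In other words, in $\tilde A$ we have
\begin{equation}
\label{eq:root}
F_1,\,F_2\in(g,h)^m,\qquad (g,h)^{2m}\subset(F_1,F_2)\cdot(g,h)^m.
\end{equation}

\begin{lemma}
\label{lemma:qet}
Let $\hat X:=X\times_Z\Spec\hat A$. The generic fiber of $\tilde A$ over $\hat A$ is a product of fields, and the normalization of $\hat X$ in it is \'etale over $X_{\reg}\times_Z\Spec\hat A$.
\end{lemma}

\begin{proof}
Let $w\in W\cap U$ be a closed point, and take a chart over $w$. The part of degree zero in \eqref{eq:Bk} is $(\OOO_{T'_k})^G$. By \eqref{eq:root} the filtration $J_\bullet$ defines the $I_1$-adic topology on $\tilde A$. Hence $\tilde A\otimes_{\hat A}\hat\OOO_{Z,w}$ is a non-empty finite product of rings of the form $(\hat\OOO_{Z',w'})^H$, where $w'$ lies over $w$ and $H\subset G$ is the stabilizer of a point of $T'_0$ over $w'$. This proves the first assertion. These rings lie between $\hat\OOO_{Z,w}$ and $\hat\OOO_{Z',w'}$, and $X'$ is quasi-\'etale over $X\times_ZV$. Normalization commutes with regular base change. So the normalization in question is \'etale over the generic point of every prime divisor $D\subset\hat X$ whose image in $\Spec\hat A$ contains $w$.

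Every prime divisor $D$ has this property for some $w$. Indeed, if its image lies in $W$, then this image has dimension $n-2$. Otherwise the image is a divisor, and it meets $W=\{F_1=F_2=0\}$ in a non-empty set of dimension at least $n-3$. Neither set is contained in $\Sigma$. The lemma now follows from purity of the branch locus.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:div}}]
For an $A$-algebra $R$ let $\Phi(R)$ be the set of isomorphism classes of triples $(M,g,h)$. Here $M\to X_{\reg}\times_Z\Spec R$ is finite, \'etale and surjective, and $g,h$ are elements of the ring $H^0(M,\OOO_M)$ satisfying \eqref{eq:root} in this ring. The functor $\Phi$ commutes with filtered colimits. By Lemma~\ref{lemma:qet} the set $\Phi(\hat A)$ is not empty, hence neither is $\Phi(\hat\OOO_{Z,o})$. By Artin approximation \cite[Theorem~1.12]{Ar} there is such a triple over a connected affine \'etale neighborhood $V$ of $o$.

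Let $X'$ be the normalization of $X\times_ZV$ in a component of $M$, and let $Z':=\Spec H^0(X',\OOO_{X'})$. Since $f$ is an isomorphism over a big open subset of $Z$, the morphism $Z'\to V$ is quasi-\'etale. So it is a cover of $f$. The functions $g$, $h$ and the relations \eqref{eq:root} extend to $X'$ by normality.

The second relation shows that $g^m$ and $h^m$ are integral over the invertible ideal $(F_1,F_2)\OOO_{X'}=\OOO_{X'}(-mE')$. Hence $g$ and $h$ are sections of $\OOO_{X'}(-E')$. By the first relation, at each point of $X'$ some monomial of degree $m$ in $g$, $h$ generates $\OOO_{X'}(-mE')$. Then $g$ or $h$ is a local equation of $E'$. So $K_{X'}=E'$ is Cartier, which contradicts $o\in\Sigma$.
\end{proof}

\section{Proofs of the main results}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:purity}}]
Suppose that $\Sigma(f)$ has a component of dimension at most $n-4$. Remove the other components from $Z$. The resulting contraction contradicts Theorem~\ref{thm:cb} or Theorem~\ref{thm:div}.
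\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:structure}}]
The set $\Sigma(f)$ lies in the image of the non-Gorenstein locus of $X$. In (i) it is therefore empty. Take a chart over $o$ and apply Proposition~\ref{prop:gor}. If $X$ is smooth at a point of $f^{-1}(o)$, then $X'$ is smooth at the points over it. So $Z'$ is smooth over $o$, because $X'$ is either flat over $Z'$ or a Cartier divisor in $\PP^1\times Z'$.

In (ii) we have $\dim\Sing X\le n-3$, which gives the first assertion. Let $X_3$ be the preimage of the intersection of $n-3$ general hyperplane sections of an affine open subset of $Z$. It is a terminal threefold by \cite[5.17]{KM98}, and $-K_{X_3}$ is relatively ample. Being cut out by a regular sequence, $X_3$ is not Gorenstein at the points where $X$ is not.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isolated}}
First we check that $K_Z$ is $\QQ$-Cartier when $f$ is a $\QQ$-conic bundle. A smooth hypersurface germ transversal to $C$ at a general point is finite over $(Z,o)$. Every Weil divisor on $(Z,o)$ becomes principal on it, and taking the norm shows that the divisor is $\QQ$-Cartier.

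Since $n\ge4$, Corollary~\ref{cor:structure}(i) applies. Passing to analytic germs, we write $X=X'/G$ and $Z=Z'/G$, where $Z'$ is smooth and $G$ acts linearly on it. The morphism $X'\to X$ is \'etale over $X_{\reg}$. So $X'$ has isolated singularities and $G$ acts freely outside a finite set.

Every reduced fiber of $X'\to Z'$ is a point, a smooth rational curve, or a pair of lines. Each automorphism of such a fiber has a fixed point. Hence $G$ acts freely on $Z'\setminus\{0\}$. In particular, $G$ has at most one involution and its abelian subgroups are cyclic. Let $C'$ be the reduced central fiber of $X'$. If $C'$ is irreducible, then $G$ embeds in $\PGL_2$. The non-cyclic finite subgroups of $\PGL_2$ have several involutions, so in this case $G$ is cyclic.

For a $\QQ$-conic bundle, trivialize $\RRR'_1$ equivariantly. Then $X'\subset\PP^2\times Z'$ is given by a semi-invariant quadratic form $q$. We go through the possible ranks of $q$ at the origin, and then treat the birational case.

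\emph{Rank three.} Here $G$ is cyclic and $X'$ is a $\PP^1$-bundle. Invariant sections through two fixed points of $C'$ present it as the projectivization of a sum of two equivariant line bundles. This is case $1^{\mathrm o}$.

\emph{Rank two.} Completing the square equivariantly, we get $q=q_u(x,y)-\phi(u)z^2$, where $q_u$ is a non-degenerate binary form with $q_0=xy$. The endomorphism $q_0^{-1}q_u$ is equivariant and close to the identity. Its square root identifies $q_u$ with $q_0$. So $q=xy-\phi(u)z^2$. The subgroup $G_0\subset G$ preserving both lines has index at most two. It acts faithfully on each line and fixes the node, so it is cyclic. We get case $2^{\mathrm o}$ if $G=G_0$ and case $3^{\mathrm o}$ otherwise.

\emph{Rank one.} Here $G$ is cyclic. Choose semi-invariant coordinates with $q=x^2$ at the origin and complete the square. This is case $4^{\mathrm o}$. Since $X'$ is smooth at a general point of $C'$, one of $\alpha$, $\beta$, $\gamma$ has non-zero differential at the origin.

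\emph{Birational case.} Here $C'\simeq\PP^1$, so $G$ is cyclic and $I'$ has semi-invariant generators $g$, $h$. The hypersurface $X'=\{gy_1=hy_0\}\subset\PP^1\times Z'$ is smooth at a general point of $C'$. So one of the generators, say $g$, has non-zero differential. Take $u_1=g$ and $\phi=h|_{u_1=0}$. This is case $5^{\mathrm o}$.

The last column of the table lists the images of the points of $C'$ that can have non-trivial stabilizer.

For the converse it suffices to show that $X'$ is klt. In cases $2^{\mathrm o}$, $3^{\mathrm o}$ and $5^{\mathrm o}$ its singular points are double points of rank at least two. In case $4^{\mathrm o}$ a singular point on $C'$ has an equation
\[
x^2=s\,l_1(u)+s^2l_2(u)+(\text{terms of order at least two in }u),
\]
with linear forms $(l_1,l_2)\ne(0,0)$. The right hand side has either a non-zero quadratic part or a cubic part that is not a cube. Since the singularities are isolated, in every case a general surface section is Du Val of type $\mathrm A$ or $\mathrm D$. Hence $X'$ is canonical, by repeated use of \cite[5.50]{KM98}. \qed

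\begin{proof}[Proof of Corollary~\textup{\ref{cor:isolated}}]
Assertion (i) is read off from the table, and so is (ii) except in case $3^{\mathrm o}$. If $G$ is not cyclic there, then it is not abelian. Every irreducible summand of its representation on $Z'$ is faithful, because the action is free. Such a summand is induced from a character of $G_0$ and has dimension two. So $n-1$ is even. This proves (ii). It also shows that in all cases we may take $G$ to act on the $u_i$ by monomial matrices.

For (iii) we exhibit a $G$-invariant meromorphic bicanonical form on $X'$ with divisor $-D'$, where $D'\ge0$ and $(X',\frac12D')$ is log canonical. Such a form descends to $X$. Put $\eta=\bigwedge_i(\mathrm du_i/u_i)$. The group $G$ acts on $\eta$ by signs.

In case $5^{\mathrm o}$ take the pull-back of $\eta^{\otimes2}$. Here $D'\ge 0$ because $u_1\in I'$. In case $1^{\mathrm o}$ let $s$ be a semi-invariant coordinate on $\PP^1$, and in cases $2^{\mathrm o}$ and $3^{\mathrm o}$ let $s=x/z$. In these three cases take $(\mathrm ds/s\wedge\eta)^{\otimes2}$, which is invariant. Log canonicity needs checking only at the node. There it follows by adjunction and semicontinuity, since the substitution $u\mapsto\varepsilon u$ degenerates the divisor of $(xy-\phi)\prod u_i$ to one with normal crossings.

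In case $4^{\mathrm o}$ put $p=\alpha y^2+\beta yz+\gamma z^2$. We may assume that the coefficient of some monomial $\mu\in\{y^2,yz,z^2\}$ in $p$ is the coordinate $u_1$. Put $\nu=y^2z^2/\mu$ and $s=y/z$. The form
\[
\frac{u_1\,(\mathrm ds\wedge\eta)^{\otimes2}}{p(s,1)\,\nu(s,1)}
\]
on $\PP^1\times Z'$ is invariant, because its denominator is a semi-invariant containing the monomial $u_1s^2$. It defines the boundary $\frac12\{p\nu u_1=0\}+\sum_{i\ge2}\{u_i=0\}$. The substitution $u_1\mapsto\varepsilon u_1$, $u_i\mapsto\varepsilon^2u_i$ ($i\ge2$) degenerates this boundary to
\[
\tfrac12\{p_0\nu=0\}+\sum_{i\ge1}\{u_i=0\},
\]
where $p_0$ is a binary quadratic form containing $\mu$. No root of $p_0\nu$ has multiplicity greater than two, so both boundaries are log canonical near the central fiber. Now pull the form back to the double cover $X'\to\PP^1\times Z'$, which is branched along $\{p=0\}$.
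\end{proof}

\section{Examples}
\label{sect:ex}

The first two examples show that Theorem~\ref{thm:purity} is sharp. The others show how the threefold picture changes in higher dimension.

\begin{example}
\label{ex:sharp}
Let $Q_1$, $Q_2$ be general quadratic forms in $x_1,x_2,x_3$, and let $w$ have weight two. Consider
\[
X=\{u_1w=Q_1(x),\ u_2w=Q_2(x)\}\subset\PP(1,1,1,2)\times\Aff^{n-1}.
\]
It is the product of $\Aff^{n-3}$ and a threefold $\QQ$-conic bundle of index two (cf.\ \cite[\S12]{MP08}). The base is smooth, so all covers are \'etale. Hence $\Sigma(f)=\{u_1=u_2=0\}$ has dimension $n-3$.
\end{example}

\begin{example}
\label{ex:KZ}
Let $S$ be a del Pezzo surface of degree two, with conic classes $A$ and $B=-2K_S-A$. Let $F=\PP^{n-3}$ with $n\ge4$. Let $\tilde X$ be the total space of $\OOO(-A+2K_F)$ over $S\times F$, with zero section $\tilde E$. Let $Z$ be the affine cone over $\PP^1\times F$ polarized by $\OOO(1)\boxtimes\OOO(-2K_F)$, with vertex $o$. The pencils $|A|$ and $|B|$ give a proper morphism $\tilde X\to Z\times\PP^1$. Let $X$ be its Stein factorization. Then $\tilde X\to X$ contracts $\tilde E$ to a curve $C$, which is the fiber over $o$, and is an isomorphism elsewhere. We have
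\[
K_{\tilde X}+\tfrac12\tilde E\sim_\QQ K_S+K_F+\tfrac12(A-2K_F)=-\tfrac12B.
\]
So $X$ is klt, $X\to Z$ is a $\QQ$-conic bundle, and $K_X\cdot C=-\frac12$. The polarization is a primitive class, so the link of $o$ is simply connected. Since $X\setminus C$ is smooth, $\Sigma(f)=\{o\}$. Here $K_Z$ is not $\QQ$-Cartier.
\end{example}

\begin{example}
\label{ex:elephant}
Let $c_1$, $c_2$ be general cubic forms in $u_1,u_2,u_3$. With $Q_1$, $Q_2$ as above, consider the fourfold $\QQ$-conic bundle
\[
X=\{c_1(u)w=Q_1(x),\ c_2(u)w=Q_2(x)\}\subset\PP(1,1,1,2)\times\Aff^3.
\]
Outside the point $\{u=x=0\}$ its singularities are of type $\frac12(1,1,1,0)$. Blow up this point with weight $1$ for the $u_i$ and $\frac32$ for the $x_i$. The resulting variety has only singularities of types $\frac12(1,1,1,0)$ and $\frac13(1,1,1,2)$, which are terminal. The exceptional divisor has log discrepancy $3+\frac92-6=\frac32$. So $X$ is terminal.

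Every local section of $\OOO_X(-K_X)$ at this point is odd in $x$, so it has weight at least $\frac32$. Hence $(X,D)$ is not purely log terminal for any $D\in|-K_X|$. By inversion of adjunction \cite[5.50]{KM98}, no anticanonical divisor has canonical singularities.
\end{example}

\begin{example}[case $1^{\mathrm o}$]
\label{ex:base}
Let $\mumu_5$ act on $\PP^1\times\CC^3$ with weights $(2;1,1,2)$. The quotient has two singular points, of types $\frac15(1,1,2,2)$ and $\frac15(1,1,2,3)$. Both are terminal by the Reid--Tai criterion. The base $\frac15(1,1,2)$ is not canonical.
\end{example}

\begin{example}[case $3^{\mathrm o}$]
Let the quaternion group $G$ of order eight act by its standard representation on each of the pairs $(x,y)$, $(u_1,u_2)$, $(u_3,u_4)$, and trivially on $z$. It preserves
\[
X'=\{xy=(u_1u_2+u_3u_4)z^2\}\subset\PP^2\times\CC^4.
\]
The fivefold $X=X'/G$ has a terminal point of type $\frac14(1,1,1,3,3)$, and its other singular point is the image of the node of $X'$. This point is also terminal. Indeed, inertia groups of divisors are cyclic, so they have order at most four. The only divisor over the node with log discrepancy at most four is the exceptional quadric, which has log discrepancy four and inertia group $\{\pm1\}$. Thus the base of a terminal $\QQ$-conic bundle with isolated singularities can be a non-cyclic quotient, and the parity condition in Corollary~\ref{cor:isolated}(ii) is needed.
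\end{example}

\end{document}
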